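\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{con}[theorem]{Conjecture}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{A Short Proof That Connected ($C_4$,Diamond)-free Graphs Are Uniquely Reconstructible from Their Token Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $k$-token graph $F_k(G)$ has a vertex for each placement of $k$ identical tokens on distinct vertices of a graph $G$, and an edge for each slide of one token along an edge of $G$. Suppose that $G$ is connected and has no induced $4$-cycle or diamond. Fabila-Monroy and Trujillo-Negrete proved that $G$ can then be recovered from $F_k(G)$ in polynomial time, and that the automorphisms of $F_k(G)$ all come from automorphisms of $G$ and from complementation. We give a short, self-contained proof. By induction on distance, we determine which pairs of placements differ in only one token. These pairs form a Johnson graph, from which $G$ can be read off. The argument works for every connected graph $G$, provided that we are told which $4$-cycles of $F_k(G)$ arise from two disjoint edges of $G$.
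\end{abstract}

\section{Introduction}

Fix a graph $G$ of order $n$ and an integer $k$ with $1\le k\le n-1$. A \emph{configuration} is a $k$-element subset of $V(G)$. The \emph{$k$-token graph} $F_k(G)$ has the configurations as its vertices, and joins $A$ to $B$ when $A\sd B$ is an edge of $G$. If we picture a token on each element of $A$, then the neighbors of $A$ are obtained by sliding one token to an adjacent empty vertex. The case $k=2$ was studied by Alavi, Behzad, Erd\H{o}s and Lick~\cite{double}. The name is due to Fabila-Monroy, Flores-Pe\~naloza, Huemer, Hurtado, Urrutia and Wood~\cite{token}, who proposed the following.

\begin{con}\label{con:rec}
If $F_k(G)\simeq F_k(H)$, then $G\simeq H$.
\end{con}

Jacob, Goddard and Laskar~\cite{jacob} had asked this for two tokens, and Luo and Hu~\cite{luohu} recently gave a proof in that case. For arbitrary $k$, Luo~\cite{luo} proved the conjecture for almost all graphs.

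A \emph{diamond} is $K_4$ minus an edge. A graph is \emph{($C_4$,diamond)-free} if neither $C_4$ nor the diamond is an induced subgraph of it. Equivalently, no two non-adjacent vertices have two common neighbors. In 2022, Fabila-Monroy and Trujillo-Negrete~\cite{FT} proved Conjecture~\ref{con:rec} for connected ($C_4$,diamond)-free graphs in a strong form: the reconstruction takes polynomial time and is essentially unique. Some hypothesis is needed for uniqueness, since other graphs can have token graphs with many additional automorphisms~\cite{twin,twist}.

The proof in~\cite{FT} uses maximum matchings and line graph recognition to find a maximal Cartesian product inside $F_k(G)$. It sorts the factors into classes and recovers the edges between them. It then labels the remaining configurations by a long case analysis, which rests on a computer check for $n\le 6$. The proof given here needs none of these steps, and it uses no outside result.

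Two of its ideas come from earlier work. From~\cite{FT} we take the description of the induced $4$-cycles of $F_k(G)$ and the ladder classes that they define. The plan of completing $F_k(G)$ to a Johnson graph appears in~\cite{luo}, where two configurations are joined if they have at least five common neighbors. That rule adds no edge when $G$ is ($C_4$,diamond)-free. The new ingredient is the set of rules in Section~\ref{sec:johnson}, together with Lemma~\ref{lem:hex}.

\subsection{Notation}

Graphs are finite and simple, $|G|$ is the order of $G$, and edges are regarded as $2$-element sets. We abbreviate $S\cup\{x\}$ and $S\setminus\{x\}$ to $S+x$ and $S-x$. Distance in $F_k(G)$ is denoted by $d$, and distance in any other graph $X$ by $d_X$.

Two configurations $A$ and $B$ are \emph{close} if $|A\sd B|=2$. The close pairs are the edges of the \emph{Johnson graph} $J$ on the vertex set of $F_k(G)$. It is connected, and $d_J(A,B)=|A\setminus B|$.

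The \emph{label} of an edge $AB$ of $F_k(G)$ is the edge $A\sd B$ of $G$. A \emph{square} of $F_k(G)$ is a $4$-cycle of the form
\[(A,\ A\sd e,\ A\sd e\sd e',\ A\sd e'),\]
where $e$ and $e'$ are disjoint edges of $G$, each with exactly one end in $A$.

An isomorphism $f\colon H\to G$ gives an isomorphism $\iota(f)\colon F_l(H)\to F_l(G)$, namely $A\mapsto f(A)$. Complementation $\mathfrak c\colon A\mapsto V(G)\setminus A$ is an isomorphism from $F_l(G)$ to $F_{n-l}(G)$ that preserves labels, squares and closeness. An isomorphism between token graphs is \emph{induced} if it has the form $\iota(f)$ or $\mathfrak c\circ\iota(f)$. Since complementation commutes with each $\iota(f)$, inverses and compositions of induced isomorphisms are induced.

\subsection{Main results}

The next three statements contain Theorems~1.2, 1.3 and~1.4 of~\cite{FT} and the description of $\aut(F_k(G))$ obtained there.

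\begin{theorem}\label{thm:rec}
Suppose that $G$ is connected and ($C_4$,diamond)-free, and that $2\le k\le n-2$. From a graph $F\simeq F_k(G)$ alone, one can compute in time polynomial in $|F|$ a graph $G'\simeq G$, the number $k'=\min\{k,n-k\}$, and an isomorphism from $F$ to $F_{k'}(G')$.
\end{theorem}

\begin{theorem}\label{thm:unique}
Let $G$ and $k$ be as in Theorem~\ref{thm:rec}. If $H$ is any graph and $2\le l\le |H|-2$, then every isomorphism from $F_l(H)$ to $F_k(G)$ is induced.
\end{theorem}

Taking $H=G$ and $l=k$, any two isomorphisms from a graph $F$ to $F_k(G)$ differ by an induced automorphism. This is the meaning in~\cite{FT} of $F$ being \emph{uniquely reconstructible} as the $k$-token graph of $G$.

\begin{cor}\label{cor:aut}
Suppose that $G$ is connected and ($C_4$,diamond)-free, and that $1\le k\le n-1$. Then
\[
\aut(F_k(G))\simeq
\begin{cases}
\aut(G)\times\mathbb Z_2 & \text{if } n=2k\ge 4,\\
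\aut(G) & \text{otherwise.}
\end{cases}
\]
\end{cor}

The values $k=1$ and $k=n-1$ are also set aside in~\cite[Section~5]{FT}. For them $F_k(G)\simeq G$, and every automorphism of $F_k(G)$ is trivially induced. They cannot be added to Theorem~\ref{thm:rec} while $k$ is unknown, because $F_1(C_6)\simeq F_2(K_{1,3})$. Remark~\ref{rem:trivial} shows that stars are the only source of this ambiguity.

We derive all of the above from a statement about arbitrary connected graphs.

\begin{theorem}\label{thm:squares}
There is a deterministic polynomial time algorithm, whose input is a graph $F$ and a set $\mathcal Q$ of $4$-cycles of $F$, with the following property. Let $G$ be a connected graph, let $2\le k\le n-2$, and let $\varphi\colon F\to F_k(G)$ be an isomorphism that maps $\mathcal Q$ onto the set of squares. Then the algorithm returns a graph $G'$ and an isomorphism $\psi\colon F\to F_{k'}(G')$, with $k'=\min\{k,n-k\}$, such that $\varphi\circ\psi^{-1}$ is induced.
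\end{theorem}

\subsection*{Roadmap}

Section~\ref{sec:cycles} collects the facts that we need on close pairs and squares. In Section~\ref{sec:johnson} we recover $J$ from the squares. In Section~\ref{sec:G} we recover $G$ from $J$, proving Theorems~\ref{thm:squares} and~\ref{thm:rec}. Theorem~\ref{thm:unique} and Corollary~\ref{cor:aut} are proved in Section~\ref{sec:unique}.

\section{Close Pairs, Squares and Ladders}\label{sec:cycles}

In Sections~\ref{sec:cycles} and~\ref{sec:johnson}, $G$ is any connected graph and $2\le k\le n-2$. These assumptions are unchanged when $k$ is replaced by $n-k$, so we are free to complement all configurations.

\subsection{Close pairs}

The first lemma describes common neighbors in $J$. It is well known; see~\cite{luo} and~\cite[Lemma~5]{twist}.

\begin{lemma}\label{lem:common}
Let $A$ and $C$ be distinct configurations, and let $S=A\cap C$.
\begin{itemize}
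\item[(a)] Suppose that $A=S+a$ and $C=S+c$. The configurations close to both are
\[
B_x:=\begin{cases} S+x & \text{if } x\notin S,\\ S-x+a+c & \text{if } x\in S,\end{cases}
\qquad x\in V(G)\setminus\{a,c\}.
\]
The pair $(A\sd B_x,\,B_x\sd C)$ equals $(\{a,x\},\{x,c\})$ in the first case and $(\{x,c\},\{a,x\})$ in the second. For $x\ne y$, the configurations $B_x$ and $B_y$ are close if and only if $S$ contains both or neither of $x$ and $y$, and then $B_x\sd B_y=\{x,y\}$.
\item[(b)] Suppose that $A$ and $C$ are not close, but some configuration is close to both. Then the configurations close to both induce a $4$-cycle in $J$, and opposite vertices $B,D$ of this cycle satisfy $B\sd D=A\sd C$.
\end{itemize}
\end{lemma}

\begin{proof}
If $B$ is close to $A$ and $C$, then $A\sd B$ and $B\sd C$ are $2$-element sets whose symmetric difference is $A\sd C$, and $A\sd B$ has exactly one element in $A$. In (a), these sets must be $\{a,x\}$ and $\{x,c\}$ for some $x$, in the order stated. In (b), they partition $A\sd C$. Hence $|A\sd C|=4$, and $B$ consists of $S$, one of the two elements of $A\setminus C$, and one of the two elements of $C\setminus A$. The remaining assertions can be read from these descriptions.
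\end{proof}

\begin{lemma}\label{lem:dist}
If $A\sd C=\{a,c\}$, then $d(A,C)=d_G(a,c)$. In particular, $F_k(G)$ is connected.
\end{lemma}

\begin{proof}
The sum $\sum_{v\in X}d_G(a,v)$ changes by at most one when a token of $X$ slides. Its values at $A$ and $C$ differ by $d_G(a,c)$, so $d(A,C)\ge d_G(a,c)$. We prove the reverse inequality by induction on $d_G(a,c)$. It is clear if $a$ and $c$ are adjacent. Otherwise, let $x$ be an inner vertex of a shortest $a$--$c$ path. By Lemma~\ref{lem:common}(a) and induction,
\[d(A,C)\le d(A,B_x)+d(B_x,C)\le d_G(a,x)+d_G(x,c)=d_G(a,c).\]
Finally, $F_k(G)$ is connected because $J$ is.
\end{proof}

\subsection{Induced $4$-cycles}

The forbidden subgraphs enter the proof only through the next lemma, which corresponds to Proposition~4.1 and Lemma~4.2 of~\cite{FT}.

\begin{lemma}\label{lem:induced}
If $G$ is ($C_4$,diamond)-free, then the induced $4$-cycles of $F_k(G)$ are exactly its squares, and no two of them share three vertices. If $G$ is not ($C_4$,diamond)-free, then two distinct induced $4$-cycles of $F_k(G)$ share three vertices.
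\end{lemma}

\begin{proof}
Every square is an induced cycle, since its opposite vertices are not close. Each vertex of a square is the symmetric difference of the other three, so two squares cannot share three vertices.

Let $G$ be ($C_4$,diamond)-free, and let $(A,B,C,D)$ be an induced $4$-cycle of $F_k(G)$. If $A\sd C=\{a,c\}$, then $a$ and $c$ are non-adjacent, and by Lemma~\ref{lem:common}(a) the configurations $B$ and $D$ give two common neighbors of $a$ and $c$. So $A$ and $C$ are not close, and likewise $B$ and $D$ are not close. Thus $e:=A\sd B$ and $e':=B\sd C$ are disjoint, and Lemma~\ref{lem:common}(b) gives $D=B\sd e\sd e'=A\sd e'$. The cycle is a square.

Now let $a$ and $c$ be non-adjacent vertices of $G$ with distinct common neighbors $x$ and $y$. Choose a set $T$ of $k-2$ other vertices. Adding either $T+c+x$ or $T+c+y$ to the path $(T+a+c,\ T+a+x,\ T+x+y)$ gives an induced $4$-cycle.
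\end{proof}

\subsection{Ladders}

Let \emph{parallelism} be the smallest equivalence relation on the edges of $F_k(G)$ under which opposite edges of a square are equivalent. For ($C_4$,diamond)-free graphs, its classes are the ladder classes of~\cite{FT}. In general they are the hyperplanes of the discretized configuration space of Abrams~\cite{abrams}. Two edges \emph{cross} if they are parallel, respectively, to two consecutive edges of some square. Given the squares, both relations can be computed in polynomial time.

Parallel edges have equal labels, and two edges with a common end and disjoint labels lie in a square. This gives two facts that we use repeatedly.
\begin{itemize}
\item[(C1)] Edges that cross have disjoint labels.
\item[(C2)] Edges with a common end and disjoint labels cross.
\end{itemize}

A $6$-cycle of $F_k(G)$ may come from one token going around a $6$-cycle of $G$, or from two tokens moving on a $K_{1,3}$. In the second case no two of its edges cross, by (C1). The next lemma uses a spare token to tell the two cases apart.

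\begin{lemma}\label{lem:hex}
Let $Z$ be a $6$-cycle of $G$, and let $S$ be a set of $k-1$ vertices outside $Z$. Then two edges of the $6$-cycle $(S+z)_{z\in Z}$ of $F_k(G)$ cross.
\end{lemma}

\begin{proof}
Since $k\ge2$, the set $S$ is nonempty. Let $P$ be a shortest path in $G$ from $S$ to $Z$, with ends $w\in S$ and $z_0\in Z$. No inner vertex of $P$ lies in $S$ or in $Z$. Write $Z=(z_0,z_1,\dots,z_5)$ and $T=S-w$.

For $v\notin T\cup\{z_1,z_2\}$, let $E_v$ be the edge joining $T+v+z_1$ and $T+v+z_2$. If two such vertices $v$ and $v'$ are adjacent, then $E_v$ and $E_{v'}$ are opposite edges of a square. Moving $v$ along $P$ and then from $z_0$ to $z_5$, we find that
\[\{S+z_1,\ S+z_2\}\quad\text{is parallel to}\quad\{T+z_5+z_1,\ T+z_5+z_2\}.\]
The same argument with $Z$ traversed in the other direction shows that
\[\{S+z_5,\ S+z_4\}\quad\text{is parallel to}\quad\{T+z_1+z_5,\ T+z_1+z_4\}.\]
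The two edges on the right have a common end and disjoint labels, so they cross by (C2). Hence so do the two edges on the left.
\end{proof}

\section{Reconstructing the Johnson Graph}\label{sec:johnson}

We now decide whether two configurations $A$ and $C$ are close, according to their distance in $F_k(G)$. Adjacent configurations are always close.

\begin{lemma}\label{lem:two}
Suppose that $d(A,C)=2$, and let $B$ be a common neighbor of $A$ and $C$. Then $A$ and $C$ are close if and only if $AB$ and $BC$ do not cross.
\end{lemma}

\begin{proof}
The set $A\sd C$ is the symmetric difference of the two labels, which are distinct. It has two elements exactly when the labels meet. Apply (C1) and (C2).
\end{proof}

\begin{lemma}\label{lem:three}
Suppose that $d(A,C)=3$. Then $A$ and $C$ are close if and only if neither of the following holds.
\begin{itemize}
\item[(i)] On some shortest $A$--$C$ path, the middle edge crosses both of the other edges.
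\item[(ii)] There are two internally disjoint shortest $A$--$C$ paths such that no two of their six edges cross.
\end{itemize}
\end{lemma}

\begin{proof}
Let $e_1,e_2,e_3$ be the labels, in order, of any shortest path from $A$ to $C$. The set $A\sd C=e_1\sd e_2\sd e_3$ is neither empty nor an edge of $G$. Hence the labels are distinct and do not form a triangle. So they form a forest, whose set of odd-degree vertices is $A\sd C$. A forest with three edges is a path, is $K_{1,3}$, or has an edge disjoint from the other two. The configurations $A$ and $C$ are close exactly when it is a path.

\medskip
\emph{Suppose that $A$ and $C$ are not close.} Consecutive moves with disjoint labels can be interchanged. So if one label is disjoint from the other two, we may assume that it is $e_2$, and (i) holds by (C2).

Otherwise $e_i=\{o,u_i\}$ for distinct vertices $o,u_1,u_2,u_3$. Complementing if necessary, assume that $o\in A$. The moves are then $o\to u_1$, $u_2\to o$, $o\to u_3$. Interchanging $u_1$ and $u_3$ gives a second shortest path from $A$ to $C$, internally disjoint from the first. All six labels contain $o$, so (ii) holds by (C1).

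\medskip
\emph{Suppose that $A=S+a$ and $C=S+c$ are close.} The labels of every shortest $A$--$C$ path form a path of length three from $a$ to $c$ in $G$. No edge of such a path is disjoint from both others, so (i) fails by (C1).

Assume that two paths are as in (ii). On each of them consecutive labels meet, by (C2), so the second label is the middle edge of the $a$--$c$ path. Therefore the first move is either $a\to x$ for some $x\notin A\cup C$, or $y\to c$ for some $y\in S$. Two moves from $A$ of different kinds have disjoint labels, and so they cross. Hence both paths begin with a move of the same kind. Complementation interchanges the two kinds, so we may assume that it is the first.

On each path, the token that leaves $a$ then stands on an end of the next label at every step, so it makes all three moves. The two paths are thus
\[(S+a,\ S+x,\ S+y,\ S+c)\qquad\text{and}\qquad(S+a,\ S+x',\ S+y',\ S+c).\]
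As they are internally disjoint, $(a,x,y,c,y',x')$ is a $6$-cycle of $G$ that avoids $S$. By Lemma~\ref{lem:hex}, two of their edges cross, a contradiction.
\end{proof}

\begin{lemma}\label{lem:far}
Suppose that $d(A,C)=m\ge4$. Then $A$ and $C$ are close if and only if there are distinct configurations $D_1,D_2,D_3$, each close to both $A$ and $C$, such that
\begin{itemize}
\item[(i)] the number of close pairs among $D_1,D_2,D_3$ is odd; and
\item[(ii)] all the distances $d(A,D_i)$, $d(D_i,C)$ and $d(D_i,D_j)$ are less than $m$.
\end{itemize}
\end{lemma}

\begin{proof}
If $A$ and $C$ are not close, then by Lemma~\ref{lem:common}(b) any three configurations close to both lie on an induced $4$-cycle of $J$. They include exactly two close pairs, so (i) fails.

Suppose that $A=S+a$ and $C=S+c$. By Lemma~\ref{lem:dist}, there is a shortest path $(a=x_0,x_1,\dots,x_m=c)$ in $G$. For $i=1,2,3$, let $D_i$ be the configuration $B_{x_i}$ of Lemma~\ref{lem:common}(a). Among $x_1,x_2,x_3$, the number of pairs with both or neither vertex in $S$ is one or three. This gives (i).

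By Lemmas~\ref{lem:common}(a) and~\ref{lem:dist},
\[
\bigl(d(A,D_i),\,d(D_i,C)\bigr)=
\begin{cases}(i,\ m-i)&\text{if } x_i\notin S,\\ (m-i,\ i)&\text{if } x_i\in S,\end{cases}
\]
and these numbers are less than $m$. Let $i\neq j$. If $S$ contains both or neither of $x_i$ and $x_j$, then $d(D_i,D_j)=|i-j|<m$. Otherwise, say that $x_i\notin S$ and $x_j\in S$. There is a $D_i$--$D_j$ walk of length $i+(m-j)$ through $A$, and one of length $(m-i)+j$ through $C$. One of these lengths is less than $m$. This gives (ii).
\end{proof}

\begin{prop}\label{prop:J}
Given $F_k(G)$ as an unlabeled graph, together with its squares, one can compute $J$ in polynomial time.
\end{prop}

\begin{proof}
Compute all distances and the crossing relation. Then examine the pairs of vertices in order of increasing distance, using Lemmas~\ref{lem:two}, \ref{lem:three} and~\ref{lem:far}. Each test searches over at most four further vertices. By condition (ii), the test of Lemma~\ref{lem:far} asks about closeness only for pairs that have already been examined.
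\end{proof}

\section{Reconstructing $G$}\label{sec:G}

It remains to find coordinates in $J$. We use the cliques in the neighborhood of one vertex, as is standard in determining the automorphisms of Johnson graphs~\cite{ramras,ganesan}.

\begin{proof}[Proof of Theorem~\ref{thm:squares}]
For the analysis, identify $F$ with $F_k(G)$ by means of $\varphi$. The algorithm itself uses only $F$ and $\mathcal Q$.

Compute $J$ by Proposition~\ref{prop:J}. Let $R$ be the first vertex of $F$ in the input, and let $N$ be its neighborhood in $J$. The members of $N$ are the sets $R-u+v$ with $u\in R$ and $v\notin R$. Two of them are close exactly when they have the same $u$ or the same $v$. For $x\in V(G)$, define the \emph{line}
\[L_x:=\{B\in N: x\in R\sd B\}.\]
Since $k\ge 2$ and $n-k\ge2$, these are $n$ distinct sets with at least two members each. They are precisely the sets formed by an edge of $J[N]$ together with the common neighbors of its ends in $N$. So the set of lines can be computed.

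Two distinct lines $L_x$ and $L_y$ meet if and only if exactly one of $x$ and $y$ is in $R$. Hence we can also compute the unordered partition of the lines into the families $\{L_x:x\in R\}$ and $\{L_x:x\notin R\}$. Let $\mathcal R$ be the smaller family, with a tie broken by the input order. Thus $|\mathcal R|=k'$.

For each vertex $A$ of $F$, compute the set $\Delta(A)$ of lines that contain a vertex $B$ with $d_J(B,A)<d_J(R,A)$. For $B=R-u+v$, this inequality holds exactly when $u\in R\setminus A$ and $v\in A\setminus R$. As $|R\setminus A|=|A\setminus R|$, it follows that
\[\Delta(A)=\{L_x:x\in R\sd A\}.\]
Set $\psi(A):=\mathcal R\sd\Delta(A)$. According to which family was chosen as $\mathcal R$,
\begin{equation}\label{eq:psi}
\psi(A)=\{L_x:x\in A\}\ \text{ for all }A,\qquad\text{or}\qquad \psi(A)=\{L_x:x\notin A\}\ \text{ for all }A.
\end{equation}

Let $G'$ be the graph whose vertices are the lines and whose edges are the pairs $\psi(A)\sd\psi(B)$ with $AB\in E(F)$. Every edge of $G$ is the label of some edge of $F$. So by~\eqref{eq:psi}, the map $f\colon L_x\mapsto x$ is an isomorphism from $G'$ to $G$. Now~\eqref{eq:psi} says that $\varphi=\iota(f)\circ\psi$ or $\varphi=\mathfrak c\circ\iota(f)\circ\psi$. Thus $\psi$ is an isomorphism from $F$ to $F_{k'}(G')$, and $\varphi\circ\psi^{-1}$ is induced. Every step takes time polynomial in $|F|$.
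\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rec}]
Let $\mathcal Q$ be the set of induced $4$-cycles of $F$. By Lemma~\ref{lem:induced}, every isomorphism from $F$ to $F_k(G)$ maps $\mathcal Q$ onto the set of squares. Apply Theorem~\ref{thm:squares}.
\end{proof}

\begin{remark}\label{rem:trivial}
Suppose that in Theorem~\ref{thm:rec} we know only that $1\le k\le n-1$. Run the algorithm within its time bound. Check whether it returns an isomorphism from $F$ to some $F_{k'}(G')$, with $G'$ connected and ($C_4$,diamond)-free and $2\le k'\le|G'|-2$. If it does not, return $F$ itself with one token.

This always expresses $F$ as a token graph. The graph returned is isomorphic to $G$ unless $k\in\{1,n-1\}$ and the check succeeds. In that event $F_{k'}(G')\simeq G$ has no induced $4$-cycle, so $G'$ has no two disjoint edges and is a star. The same input then arises from both $G$ and $G'$, so no algorithm could distinguish them.
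\end{remark}

\section{Uniqueness of the Reconstruction}\label{sec:unique}

\begin{prop}\label{prop:iso}
Let $G$ and $H$ be connected graphs, with $2\le k\le |G|-2$ and $2\le l\le |H|-2$. An isomorphism $\theta\colon F_l(H)\to F_k(G)$ is induced if and only if it maps the set of squares onto the set of squares.
\end{prop}

\begin{proof}
Induced isomorphisms clearly have this property. For the converse, run the algorithm of Theorem~\ref{thm:squares} on $F_l(H)$ and its squares, and let $\psi$ be the output. Both the identity of $F_l(H)$ and $\theta$ can play the role of $\varphi$ for this input. Hence $\psi^{-1}$ and $\theta\circ\psi^{-1}$ are induced, and so is $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Let $\theta\colon F_l(H)\to F_k(G)$ be an isomorphism. By Lemma~\ref{lem:dist}, $F_l(H)$ is connected. A slide does not change the number of tokens in any component of $H$, so $H$ is connected too.

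By Lemma~\ref{lem:induced}, no two induced $4$-cycles of $F_k(G)$ share three vertices. The same is then true of $F_l(H)$, and that lemma shows that $H$ is ($C_4$,diamond)-free. Therefore, in both token graphs the squares are exactly the induced $4$-cycles, which $\theta$ preserves. By Proposition~\ref{prop:iso}, $\theta$ is induced.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:aut}]
If $k\in\{1,n-1\}$, then $F_k(G)\simeq G$, so assume that $2\le k\le n-2$. By Theorem~\ref{thm:unique}, $\aut(F_k(G))$ consists of the maps $\iota(f)$ with $f\in\aut(G)$ and, when $n=2k$, the maps $\mathfrak c\circ\iota(f)$.

The homomorphism $\iota$ is injective: if $f(x)\ne x$, then $\iota(f)$ moves every configuration that contains $x$ but not $f(x)$. When $n=2k$, the involution $\mathfrak c$ commutes with every $\iota(f)$. It equals none of them, because a configuration containing both $x$ and $f(x)$ meets its image under $\iota(f)$. The formula follows.
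\end{proof}

\begin{thebibliography}{99}

\bibitem{abrams}
A.~Abrams.
\emph{Configuration spaces and braid groups of graphs}.
PhD thesis, University of California, Berkeley, 2000.

\bibitem{double}
Y.~Alavi, M.~Behzad, P.~Erd\H{o}s and D.~R. Lick.
Double vertex graphs.
\emph{J. Combin. Inform. System Sci.}, 16(1):37--50, 1991.

\bibitem{token}
R.~Fabila-Monroy, D.~Flores-Pe\~naloza, C.~Huemer, F.~Hurtado, J.~Urrutia and D.~R. Wood.
Token graphs.
\emph{Graphs Combin.}, 28(3):365--380, 2012.

\bibitem{twin}
R.~Fabila-Monroy, S.~G. G\'omez-Galicia, D.~Gregorio-Longino, T.~I. Hoekstra-Mendoza and A.~Trujillo-Negrete.
On the automorphisms of token graphs generated by $2$-cuts with the same neighbours.
\emph{Graphs Combin.}, 42, 2026. arXiv:2408.04059.

\bibitem{twist}
R.~Fabila-Monroy, S.~G. G\'omez-Galicia and A.~L. Trujillo-Negrete.
Automorphisms of token graphs that send $4$-cycles generated by two edges to cycles generated by a $4$-cycle and two tokens.
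arXiv:2609.25529, 2026.

\bibitem{FT}
R.~Fabila-Monroy and A.~L. Trujillo-Negrete.
Connected ($C_4$,diamond)-free graphs are uniquely reconstructible from their token graphs.
arXiv:2207.12336, 2022.

\bibitem{ganesan}
A.~Ganesan.
On the automorphism group of a Johnson graph.
\emph{Ars Combin.}, 136:391--396, 2018.

\bibitem{jacob}
J.~Jacob, W.~Goddard and R.~Laskar.
Double vertex graphs and complete double vertex graphs.
\emph{Congr. Numer.}, 188:161--174, 2007.

\bibitem{luo}
Y.~Luo.
Almost every graph is reconstructible from its token graphs.
arXiv:2608.22094, 2026.

\bibitem{luohu}
Y.~Luo and H.~Hu.
Reconstruction and symmetry of two-token graphs.
arXiv:2610.14135, 2026.

\bibitem{ramras}
M.~Ramras and E.~Donovan.
The automorphism group of a Johnson graph.
\emph{SIAM J. Discrete Math.}, 25(1):267--270, 2011.

\end{thebibliography}

\end{document}
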